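# Chaos at all but isolated energies in the classical three rotor problem

Claude

*Autonomous unpublished manuscript*

Three equal rotors coupled by cosine potentials look nearly integrable at low and high energies, with widespread chaos setting in near $E=4$. We prove that their relative motion has positive topological entropy at every energy $E>0$, with the possible exception of a finite set or a sequence tending to zero. Thus chaos has no threshold energy and is present at all sufficiently high energies. The proof follows the separatrices of two families of hyperbolic orbits: librational breathers below the maximum of the potential and 'zigzags' above it. For each family we show that (a) at every energy the separatrices either cross or coincide, (b) they coincide either at all energies or only at isolated ones and (c) they do not coincide near the upper end of the energy range.

**Keywords:** three rotor problem, periodic orbits, splitting of separatrices, topological entropy, transition to chaos.

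## 1 Introduction

In the three rotor problem, three equal masses move on a circle and attract each other through cosine potentials. Krishnaswami and Senapati [1, 2] found its pendulum and breather solutions and studied Poincaré sections as a function of the energy $E$, in units of the coupling. They saw thin chaotic layers somewhat below $E=4$, a sharp rise of the chaotic area near $E=4$ and a gradual return to regularity at high energy. Later work examined ergodicity in the band $5.33\lesssim E\lesssim5.6$ [3], the bifurcations of pendula [4] and symbolic dynamics, with a conjectured entropy in that band [5].

The evidence for chaos in these papers is numerical. On the rigorous side, Hamiltonians of this (Gross–Neveu) type have been shown to be non-integrable in complex-analytic senses [6, 7], which does not imply chaos at any real energy. General results on homoclinic orbits to saddle-centres [8] and saddles [9] concern only energies near the critical values $4$ and $9/2$. We treat the whole energy axis.

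**Theorem.** *Let $Z$ be the set of energies $E>0$ at which the relative motion has zero topological entropy. Then $Z\cap[\epsilon,\infty)$ is finite for every $\epsilon>0$. Moreover, $Z$ does not meet $(9/2,\,5.17]$.*

Along the way we prove that breathers around the ground state are unstable at all energies $0<E<9/2$, as was observed numerically in [1].

Several tools are borrowed. Continuation of a splitting in a parameter was used by Xia [10] for the restricted three body problem. Our main difficulty is to show that the separatrices keep meeting as $E$ varies. For this we count intersections of orbits, in the spirit of Angenent [11], and use a prime end argument of the kind developed by Mather [12] and by Oliveira and Contreras [13]. Above $E=9/2$ we use minimal geodesics and the 'big bump' argument described by Bangert [14]. At high energy we continue a separatrix to its complex singularity, following Lazutkin [15]. Ushiki [16] used complex continuation to rule out saddle connections of entire maps.

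## 2 The three rotor problem and its mirrors

We set the masses, radius and coupling to one. In terms of the rotor angles, let $u=(\theta_1-\theta_2)/2$ and $y=(\theta_1+\theta_2)/2-\theta_3$. The relative energy and the equations of motion for $q=(u,y)$ are

$$E=\dot u^2+\tfrac13\dot y^2+V,\qquad V=4-2\cos u\,(\cos u+\cos y),$$

$$\ddot u=-\sin u\,(2\cos u+\cos y),\qquad \ddot y=-3\cos u\sin y. \tag{1}$$

Along any orbit,

$$d(\dot u^2-2\cos^2u)=2\cos y\;d(\cos u). \tag{2}$$

We work on the plane covering the configuration torus, and measure distances and angles with $du^2+dy^2/3$. Consider the triangle with vertices $G=(0,0)$, $D=(\pi/2,\pi/2)$ and $T=(2\pi/3,0)$. At these points $V=0,4,9/2$ and the angles are $30^\circ,90^\circ,60^\circ$. Reflections in its sides generate a group of symmetries, whose reflection lines we call *mirrors*. An orbit either lies in a given mirror or meets it only transversally. Pendula lie in the images of the line $GD$, such as $u=0$. Breathers lie in the other mirrors, such as $y=0$. The twelve triangles around $G$ form a regular hexagon $\mathcal H$. They are separated by the rays $\rho_k$ at angles $k\cdot30^\circ$ to the positive $u$-axis.

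A state is *symmetric* if it is fixed by a reversing symmetry $R(q,\dot q)=(gq,-dg\,\dot q)$, where $g$ is the identity, a reflection or a half-turn. This means that the velocity vanishes, or is perpendicular to a mirror through $q$, or that $q$ is an image of $G$ or $D$. The orbit of such a state obeys $q(-t)=gq(t)$.

We will use the classical inequalities of Huygens and Cusa:

$$3x\cos x<\sin x\,(1+2\cos x)\quad(0<x<\tfrac{2\pi}3),\qquad 3\sin x<x(2+\cos x)\quad(x>0). \tag{3}$$

The first is evident for $x\ge\pi/2$. Otherwise they follow by differentiating $2\sin x+\tan x-3x$ and $x-3\sin x/(2+\cos x)$.

**Lemma 1.** *Let $L=u\dot y-y\dot u$. Then $\dot L>0$ in the triangle $GDT$, off the sides $GD$ and $GT$. Equivalently, $V$ decreases there with the polar angle. For $0<E<9/2$, an orbit that does not lie in a mirror crosses mirrors at arbitrarily large times.*

*Proof.* For $0<y\le u<\pi/2$,

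$$\frac{\dot L}{\sin y}=\sin u\,\frac{y(2\cos u+\cos y)}{\sin y}-3u\cos u .$$

This vanishes at $y=u$. Its $y$-derivative has the sign of

$$(2\cos u+\cos y)(\sin y-y\cos y)-y\sin^2y\le\tfrac12\left[3\sin2y-2y(2+\cos2y)\right]<0,$$

where we used $\cos u\le\cos y$ and (3). For $u\ge\pi/2$ and $0<y<\pi/2$,

$$\dot L/y=\cos u\,\big(2\sin u-3u\,y^{-1}\sin y\big)+\sin u\cos y>0,$$

because $3u\,y^{-1}\sin y\ge3$.

If an orbit stays in one triangle forever, $L$ is monotone and bounded. Its limit set then consists of complete orbits in $GD\cup GT$. The only such orbit is the equilibrium $D$, at $E=4$. But $D$ is a saddle-centre, and the orbits tending to it are pendula. ∎

### 2.1 Split separatrices and connections

Let $\gamma$ be one of the hyperbolic orbits of §3, and let $W$ be one of the two cylinders that make up its unstable manifold. We call $W$ *split* if, on a transverse section, it passes from one side to the other of the stable manifold of a symmetric image $g\gamma$. We call $W$ a *connection* if it coincides with a branch of such a stable manifold.

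On the torus, a crossing and its images under the powers of $g$ form a heteroclinic cycle. Burns and Weiss [17] proved that a homoclinic or heteroclinic cycle of topological crossings, transverse or not, forces positive topological entropy. Hence **if $W$ is split, then $E\notin Z$.**

**Lemma 2.** *If $W$ shares an open piece with a stable branch $W'$, then $W=W'$.*

*Proof.* Label the orbits of $W$ and $W'$ by closed transversals $C$ and $C'$. Suppose that a maximal open arc of $C$ along which the surfaces coincide has an end point $x_0$. The flow maps this arc injectively onto an arc of $C'$, say $x\mapsto x'$, so $x'$ has a limit as $x\to x_0$.

Since $p\cdot dq$ is closed on $W$, the action along the orbit from $x$ to $x'$ stays bounded. If the travel time were unbounded, a half-orbit of $x_0$ would have finite $\int|\dot q|^2dt$. It would tend to an equilibrium and hence be a pendulum, which it is not. So the orbit of $x_0$ lies in $W'$. Along it the two analytic surfaces agree on one side, and therefore on both. This contradicts maximality. ∎

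**Lemma 3.** *Let $W$ depend analytically on $E$ in an interval $I$, and be split or a connection for each $E\in I$. Then the set of energies at which it is a connection is either all of $I$ or has no accumulation point in $I$.*

*Proof.* Crossings persist under perturbation, so this set is closed. Suppose $W=W'$ at $E_0$, and cut $W$ along a closed curve by an annulus transverse to the flow. For $E$ near $E_0$, the traces of $W$ and $W'$ are nearby closed curves. They have the same action $\oint p\cdot dq$, namely that of $\gamma$, so they meet.

Thus $W$ can only be a connection by being equal to $W'$. By Lemma 2, this happens exactly when their separation vanishes identically on a fixed small analytic section. The separation is analytic in position and in $E$. So $E_0$ is an isolated or an interior point of the set, and the claim follows since $I$ is connected. ∎

**Lemma 4.** *Suppose $W$ is neither split nor a connection, and contains a state fixed by $R$. On a small transverse section, $W$ then touches the curve $\mathrm{Fix}\,R$ at this point only and stays on one side of it.*

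*Proof.* Choose an $R$-invariant section with $R(\xi,\eta)=(\xi,-\eta)$. If $w$ is the trace of $W$, then $Rw$ lies in the stable manifold of an image of $\gamma$. By Lemma 2, $w\neq Rw$. Suppose $w$ changes sides of $\eta=0$. If $w$ is a graph $\eta=F(\xi)$, its separation from $Rw$ is $2F(\xi)$. If it is a graph $\xi=F(\eta)$, the separation is $F(\eta)-F(-\eta)$. Both change sign, so $W$ would be split. ∎

## 3 Breather, pendulum and zigzag periodic solutions

### 3.1 Perturbations of breathers and pendula

**Breathers:** For $0<E<9/2$, let $(u_0(t),0)$ be the breather through $G$, with half-period $\tau$, $u_0(0)=0$ and $0<u_0<2\pi/3$ on $(0,\tau)$. Transverse perturbations obey

$$\ddot y+3y\cos u_0=0. \tag{4}$$

Let $y_e$ and $y_o$ be the even and odd solutions with $y_e(0)=\dot y_o(0)=1$. Then

$$\tfrac{d}{dt}(\dot y_ou_0-y_o\dot u_0)=y_o\,[\sin u_0\,(1+2\cos u_0)-3u_0\cos u_0], \tag{5}$$

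$$\tfrac{d}{dt}(\dot y_e\dot u_0-y_e\ddot u_0)=-2(1-\cos u_0)(1+2\cos u_0)\,y_e\dot u_0 . \tag{6}$$

By (3) and (5), $y_o/u_0$ increases on $(0,\tau)$, $\dot y_o(\tau/2)>0$ and $y_o(\tau)>0$. By Sturm's separation theorem, no nonzero solution of (4) has two zeros in $[0,\tau]$.

If $y_e$ were positive on $[0,\tau/2)$, integrating (6) would give $y_e(\tau/2)<0$, which is absurd. So its only zero in $[0,\tau]$ precedes $\tau/2$. The monodromy matrix of (4) over time $\tau$ has both diagonal entries equal to $2y_e(\tau/2)\dot y_o(\tau/2)-1$ [18], and this is less than $-1$. Hence **the breather is hyperbolic for all $0<E<9/2$.**

Let $y_+$ be the growing solution, so that $y_+(t+\tau)=-\mu y_+(t)$ with $\mu>1$. Since $y_o(\tau)>0$, the eigenvector equation lets us normalize it by $y_+(0)<0<\dot y_+(0)$. Then $y_+(\tau/2)>0$, so its only zero in $[0,\tau]$ precedes $\tau/2$. Also, the solution $y_+(\tau-t)-y_+(t)$ vanishes in $[0,\tau]$ only at $\tau/2$. Thus the plane curve $(u_0,y_+)$, $0\le t\le\tau$, is regular and simple.

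**The limit $E=9/2$:** Here $u_0$ runs from $-2\pi/3$ to $2\pi/3$, and (4) has no nonzero bounded solution. Indeed, such a solution would decay exponentially and could be taken even or odd. By (5), $y_o$ is positive for $t>0$ and does not decay. If $y_e$ decayed, the decreasing function $y_e/y_o$ would tend to zero, so $y_e$ would be positive. The integral of (6) over $(0,\infty)$ would then be both zero and negative.

**Pendula:** For $E<4$, perturbations of the pendulum $(0,y_0(t))$ obey $\ddot u+(2+\cos y_0)u=0$. The functions $y_0$ and $\dot y_0$ solve similar equations with the smaller coefficients $3y_0^{-1}\sin y_0$ and $3\cos y_0$. They are antiperiodic over a half-period and have opposite parity. Hence $-d^2/dt^2-(2+\cos y_0)$ has two negative antiperiodic eigenvalues. By oscillation theory [18], *$u$ has on average strictly more than one zero per half-period.*

### 3.2 Zigzags and their instability

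For $E>9/2$, orbits are geodesics of the Jacobi–Maupertuis (JM) metric $n^2(du^2+dy^2/3)$, where $n^2=E-V$. With $a=u-\pi/2$ and $b=y-\pi/2$,

$$n^2=E-4+2\sin a\,(\sin a+\sin b),\qquad \ddot a=\cos a\,(2\sin a+\sin b),\qquad \ddot b=3\sin a\cos b .$$

Launch orbits perpendicularly from the side $b=\pi/2$ into the triangle $-b/3\le a\le0$, $b\le\pi/2$. There $\ddot b\le0$, so $b$ decreases and $\dot b^2/3\ge E-9/2$. An orbit cannot touch the other sides tangentially from within: one is a mirror, and on the other $\ddot a>0$. So the launch points leading to an exit through either open side form an open set. Each of these sets contains an end of the launch side. Hence some orbit reaches the vertex $D$.

Extended by the half-turn about $D$ and by reflections in $b=\pm\pi/2$, this orbit closes up on the cylinder $y$ mod $2\pi$. We call it, and its reflections in the lines $u\in\pi\mathbb Z$, *zigzags*.

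**Proposition 5.** *For $E\ge5.17$, the zigzags are the only shortest closed curves around the cylinder. They are hyperbolic and depend analytically on $E$.*

*Proof.* It suffices to compare curves joining $y=0$ to $y=\pi$, which we fold into $0\le u\le\pi$. Since $n$ increases with $|a|$ for $\pi/6\le|a|\le\pi/2$, a curve that leaves the strip $|a|\le\pi/6$ is shortened by projecting it onto the strip.

Write the zigzag as $a=a_0(b)$. Regard its JM arclength $S_0$ and its $\dot a,\dot b,\ddot a$ as functions of $b$, with $\dot b>0$. Put $\delta=a-a_0(b)$ and $S=S_0+\dot a\,\delta$. Then $S$ is constant on each of the lines $b=\pm\pi/2$, and Taylor's formula gives

$$n^2-S_a^2-3S_b^2=\delta^2\Big(\frac m2-\frac{3\ddot a^2}{\dot b^2}\Big),\qquad m=2\int_0^1(1-t)\,(\partial_a^2n^2)(a_0+t\delta,b)\,dt .$$

On the strip, $\partial_a^2n^2=4\cos2a-2\sin a\sin b$ is at least $1$ and is concave in $a$. Let $\alpha=|\sin a_0|$ and $\beta=|\sin b|$. We have $\alpha\le\min(\beta,1/2)$, $|\ddot a|\le|\beta-2\alpha|$ and $3/\dot b^2<3/2$.

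- If $\beta\ge4\alpha$, then $\partial_a^2n^2=4-8\alpha^2+2\alpha\beta\ge4$ on the zigzag. Concavity gives $m\ge3$, while $\ddot a^2\le1$.
- If $\beta<4\alpha$, then $\ddot a^2\le1/4$, while $m\ge1$.

In both cases the bracket is positive. So $n\ge|dS|+c\,\delta^2$ for some $c>0$, and any competitor is longer than the zigzag by at least $c\int\delta^2|dq|$. This proves uniqueness. It also makes the second variation positive definite, so the Jacobi equation has positive multipliers different from one. Analyticity follows from uniqueness and the implicit function theorem. ∎

## 4 Chaos below the maximum of the potential

In this section $\gamma$ is the breather of §3.1. We label the orbits of $W$ by $s>0$, so that

$$q_{\mu s}(t)=-q_s(t+\tau),\qquad q_s=(u_0,\,sy_+)+O(s^2)\ \text{ on bounded time intervals}. \tag{7}$$

### 4.1 The separatrices meet at every energy

**Proposition 6.** *For each $0<E<9/2$, $W$ is split or is a connection.*

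Suppose it is neither. We will show that its orbits then keep a fixed shape forever, and that this is incompatible with area preservation.

**The pattern:** We say that an orbit *has the pattern* if the following hold.

- **(P1)** It stays inside $\mathcal H$, avoids $G$ and crosses the rays successively in counterclockwise order. Let $r_k$ and $w_k$ ($k\in\mathbb Z$) be its distance from $G$ and its radial velocity at the crossing of $\rho_k$.
- **(P2)** $w_k<0$ for $k\equiv1,2,3$ and $w_k>0$ for $k\equiv4,5,0\pmod 6$.
- **(P3)** The arc between two consecutive crossings is simple.
- **(P4)** For $k\equiv2\pmod6$, let $A$ be the arc from crossing $k$ to crossing $k+3$. Let $B$ be the mirror image in $\rho_k$ of the arc from $k-3$ to $k$. Apart from their ends, $A$ and $B$ have one common point if $r_{k+3}>r_{k-3}$ and none otherwise.

**Orbits start with the pattern:** Let $s\to0$ and magnify by $1/s$. The passage of $q_s$ by $G$ near $t=0$ tends to a line running to the right, at some distance $h$ below $G$. The passage near $t=\tau$ tends to a line running to the left, at distance $\mu h$ above $G$. In between, the orbit crosses $\rho_0$ once. It does so before $\tau/2$, hence outwards. This gives (P1) and (P2), the sign of $w_3$ coming from $y_+\dot y_+<0$ at $t=\tau$. The simplicity of the curve $(u_0,y_+)$ gives (P3).

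For (P4), reflect $A$ in $\rho_2$. It becomes a segment from the point of $\rho_2$ at height $\mu h$ to the point of $\rho_{-1}$ at depth $\mu h$. This cuts the first line once, and $r_5/r_{-1}\to\mu>1$. By (7), every orbit of $W$ has the pattern in the distant past.

**Orbits keep the pattern:** Deform a finite orbit segment without creating symmetric states. Its sequence of mirror crossings can change only through a passage by an image of $G$ or $D$, since $T$ is inaccessible. The sign of $w_k$ can change only through a perpendicular crossing. So (P1) and (P2) are preserved.

Given (P1), an arc between consecutive rays has no point of zero velocity and no self-tangency, for it would then retrace itself or be periodic. So its number of self-intersections is constant.

Let $\sigma$ be the reflection in $\rho_k$. A tangency of $A$ and $B$ means that $q(t_1+t)=\sigma q(t_2\pm t)$ for some $t_1,t_2$. The plus sign is impossible because $q$ and $\sigma q$ turn in opposite senses. The minus sign forces $w_k=0$. So intersections can appear or disappear only at the far ends, when $r_{k+3}=r_{k-3}$. There $A$ moves outwards and $B$ inwards, so exactly one intersection is gained as $r_{k+3}-r_{k-3}$ becomes positive. Thus *the truth of (P3) and (P4) is locally constant* so long as (P1) holds, $w_k\ne0$ and $w_{k\pm3}>0$.

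Now increase $s$ and follow any finite number of crossings. They all occur, by Lemma 1. An orbit of $W$ is not periodic on the torus and lies in no mirror, so it has at most one symmetric state, fixed by a single $R$. By Lemma 4, we can bypass such a state by a small detour in a section, on one side of $\mathrm{Fix}\,R$. Therefore $q_s$ has the pattern for all time, for all but countably many $s$.

**The closure of $W$:** Let $\mathcal K$ be the closure of $W$ in phase space. An orbit of $\mathcal K$ that touches $\partial\mathcal H$ lies in an edge, so it rests at or oscillates about an image of $D$. Nearby orbits then cross the ray through that point twice in succession. (Near $(0,\pi)$, for instance, $\ddot u\approx-u$.) This violates (P1). In particular, $\mathcal K$ contains no pendulum with $E\ge4$. It contains none with $E<4$ either: by §3.1, nearby orbits cross the pendulum's mirror more often than the perpendicular mirror, whereas (P1) makes these crossings alternate.

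For the rest of §4.1 we rotate the coordinates by $60^\circ$, so that $\rho_2$ is the positive $u$-axis and $\rho_{-1}\cup\rho_5$ is the line $u=0$. Consider the section $u=0$, $\dot u>0$, with coordinates $(y,\dot y)$. Let $f$ be the passage to the next zero of $u$, followed by $(q,\dot q)\mapsto(-q,-\dot q)$. The breather gives a saddle fixed point $z_0$, and $W$ gives an invariant unstable branch. Let $K$ be the closure of this branch. By the last paragraph, (P1) and Lemma 1, all orbits of $\mathcal K$ keep crossing $u=0$ transversally. So $K$ is a compact connected invariant subset of the section, and $f$ is smooth near it.

If an arc of an orbit runs counterclockwise from $u=0$ back to $u=0$ and bounds a region $\Omega$ with that line, then (2) and Green's theorem give

$$\dot u^2_{\rm end}-\dot u^2_{\rm start}=-2\iint_\Omega\sin u\sin y\;du\,dy . \tag{8}$$

**The only fixed point in $K$ is $z_0$:** A fixed point gives a centrally symmetric periodic orbit $C\subset\mathcal K$.

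Suppose $C$ passes through $G$ and lies in no mirror. It crosses all six mirrors through $G$ there. By (P1) it crosses each only once per half-period, so it returns to $G$ within one triangle. This contradicts Lemma 1, as $L=0$ at $G$. So an orbit $C$ through $G$ is a breather, along some $\rho_j$ with $j$ even. Nearby counterclockwise orbits have $w_{j-2},w_{j-1}>0>w_{j+1},w_{j+2}$, and (P2) forces $j\equiv0\pmod 6$. Hence $C=\gamma$.

Suppose $C$ avoids $G$. Then it satisfies (P1), the weak form of (P2), and $r_5=r_{-1}$, $w_5=w_{-1}$. If $w_2$ and $w_5$ are nonzero, it also satisfies (P3) and (P4), by local constancy. Then $A$ and $B$ are simple arcs with the same ends and no other common point. So one of the regions they cut from the first quadrant strictly contains the other. The integrand in (8) is odd in $y$, and positive in the first quadrant of $\mathcal H$. The right side of (8) is thus nonzero, while the left side vanishes.

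Hence $w_2$ or $w_5$ vanishes, and by central symmetry $C$ is symmetric about both axes. Then $w_1=-w_3$, and as both are $\le0$ they vanish. So $C$ is symmetric about all the rays. It remains to exclude such an orbit.

Let $\ell$ be JM arclength along $C$, scaled so that $\rho_k$ is crossed at $\ell=k$. In Fermi coordinates, nearby orbits are graphs $\xi(\ell)$ of the outward normal distance. Their slopes $x_k=\xi'(k)$ have the signs of $w_k$. Take orbits with the pattern that converge to $C$. Their mirror images are also orbits, so

$$\frac{\xi(k+\ell)-\xi(k-\ell)}{2x_k}\to J_k(\ell)\quad\text{in }C^1_{\rm loc}.$$

Here $J_k$ is the Jacobi field starting at crossing $k$ with $J_k(0)=0$ and $J_k'(0)=1$. In particular,

$$x_{k+j}+x_{k-j}=\big(2J_k'(j)+o(1)\big)\,x_k. \tag{9}$$

For even $k$, $2J_k'(2)$ is the trace of the monodromy $M$ of the Jacobi equation over length $2$. After normalization, a subsequence of the $(x_k)_{k\text{ even}}$ converges to a nonzero solution of $x_{k+2}+x_{k-2}=(\operatorname{tr}M)\,x_k$. By (P2), it changes sign twice in every three steps. The frequency of sign changes is $\vartheta/\pi$ if $\operatorname{tr}M=2\cos\vartheta$ with $0<\vartheta<\pi$, and is $0$ or $1$ otherwise. So $\operatorname{tr}M=-1$ and $M^3=1$.

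The odd function $J=J_2$ therefore has period $6$, so $J(3)=0$. By (9) and (P2), $J'(3)<0$, so $J$ has an even number of zeros in $(0,3)$. Each gives an intersection of $A$ and $B$ for the approximating orbits, and (P4) allows at most one. Thus $J>0$ on $(0,3)$.

Now apply (8) to the orbit with $\xi(2)=0$ and $\xi'(2)=\varepsilon$. At its two ends on $u=0$, $y$ differs from its value on $C$ by $O(\varepsilon^2)$, and $\dot y=O(\varepsilon)$. By conservation of energy, the left side is $O(\varepsilon^2)$. But $\Omega$ gains a strip of width $\varepsilon J$ in the first quadrant and loses one in the fourth. So the right side is $-c\,\varepsilon+O(\varepsilon^2)$ with $c>0$. This contradiction excludes $C$.

**End of the proof:** The other three branches of $z_0$ are obtained from $W$ by time reversal, by reflection in the line of $\gamma$, or by both. Near $\gamma$ their orbits turn clockwise or cross $\rho_0$ inwards, so they do not meet $K$. Points of $K$ that approached $z_0$ off its local unstable manifold would have backward iterates accumulating on a stable branch. Hence, near $z_0$, $K$ is just an arc ending at $z_0$.

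Take a compact connected neighbourhood of $K$ with smooth boundary. The map $f$ preserves orientation, area and $\oint\dot y\,dy$ on closed curves. It therefore sends the outer boundary to the outer boundary, and the boundary of each hole to that of a hole of equal area. By the Schoenflies and Oxtoby–Ulam theorems, it extends to an orientation- and area-preserving homeomorphism of a sphere.

The component of the complement of $K$ surrounding the tip $z_0$ is invariant and simply connected. The tip is a repelling fixed point on its circle of prime ends, so there is a second fixed prime end. For an area- and orientation-preserving homeomorphism, every principal point of a fixed prime end is fixed (Cartwright and Littlewood [19]; see [13] for this formulation). So the second prime end has $z_0$ as a principal point. But only the tip does. This proves Proposition 6. ∎

### 4.2 Splitting just below $E=9/2$

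**Proposition 7.** *If $E<9/2$ is close enough to $9/2$, then $W$ is not a connection.*

We will find two orbits of $W$ that tend to different breathers.

**No orbit stays near the axis:** There is $\epsilon_0>0$ such that, for $E$ near $9/2$, a complete orbit with $|y|\le\epsilon_0$ has $y\equiv0$. Otherwise, take a sequence of counterexamples, divide $y$ by $\sup|y|$ and shift time so that the quotient has modulus at least $1/2$ at $t=0$. The limit is a nonzero bounded solution of (4) along an orbit of energy $9/2$ in the line $y=0$. If that orbit passes through an image of $G$, this contradicts §3.1. On the others $\cos u_0\le-1/2$, and there is no such solution either.

**Scattering by $T$:** If $q$ is the displacement from $T$, then $\ddot q=\lambda^2q+O(|q|^2)$ with $\lambda^2=3/2$. Fix discs of small radius $\delta$ about $\pm T$, inside the strip $|y|<\epsilon_0$. In them $|q|^2$ is a strictly convex function of time, so for $E<9/2$ the exit depends continuously on the entry. By variation of constants and conservation of energy, a passage with closest distance $r$ satisfies

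$$q=r(e_1\cosh\lambda t+\kappa\,e_2\sinh\lambda t)+O(r^2e^{2\lambda|t|}),\qquad \kappa^2=1-\frac{9/2-E}{\lambda^2r^2}+O(r),$$

with $e_1,e_2$ orthonormal. For $r\le\delta^2$, the angle between the entry and exit points is thus $2\arctan\kappa+O(\delta)$. As $E\to9/2$, this has two consequences.

1. If the angle is at most $75^\circ$, then $r\to0$, and the exit state approaches the local unstable manifold of $T$.
2. If $r$ stays away from zero, the angle eventually exceeds $80^\circ$.

**A fan of orbits in $W$:** Measure angles at $\pm T$ from the direction of $G$. At $E=9/2$, consider the orbits of the unstable manifold of $-T$ with exit angle at most $\epsilon$ in modulus. For small $\epsilon$, they stay in the strip until they enter the disc about $T$. They enter it within $1^\circ$ of the axis, with $r<\delta^2$. The two extreme orbits have $r>0$, since by §3.1 the orbit from $-T$ to $T$ is a transverse intersection of the invariant manifolds.

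For $E$ slightly below $9/2$, let $\alpha(s)$ be the exit angle of $q_s$ from the disc about $T$, continued from the passage near $t=\tau/2$ at small $s$. By (7) and consequence 1, if $|\alpha|\le\epsilon$ on $(0,s]$, then $\alpha$ is defined and continuous on $(0,\mu s]$, with entries as just described. Since no $q_s$ stays in the strip, there is a first $s_1$ with $|\alpha(s_1)|=\epsilon$. By consequence 2, $|\alpha(\mu s_1)|>79^\circ$.

So $W$ contains a continuous family of orbits whose exit angles sweep a fixed small interval about $60^\circ$ or $-60^\circ$, say the one pointing to $D$. As $E\to9/2$, they approach the corresponding orbits issuing from $T$. The middle one of these runs along the mirror $TD$ and meets the line $GD$ perpendicularly at $D$. For the others, the signed distance $\zeta$ from the line $TD$ has $\ddot\zeta/\zeta>0$. This follows from (1), because $TD$ is an image of a segment of $y=0$ with $\cos u<0$. So they reach the line $GD$ with $\zeta,\dot\zeta$ both positive on one side of the fan and both negative on the other.

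By continuity, one orbit of $W$ reaches this line with $\zeta=0$, and one reaches it with $\dot\zeta=0$. Both are symmetric. The first tends to the half-turn image of $\gamma$ about $D$. The second tends to the mirror image of $\gamma$ in $GD$. These breathers have different centres in the plane, so $W$ is not a connection. ∎

Propositions 6 and 7 and Lemma 3 show that **$Z\cap[\epsilon,9/2)$ is finite for every $\epsilon>0$.**

## 5 Chaos above the maximum of the potential

### 5.1 Minimal geodesics

A JM geodesic in the plane is *minimal* if each of its segments is a shortest path.

**Lemma 8.** *For $9/2<E\le5.17$, no minimal geodesic passes through $G$.*

*Proof.* Such a geodesic would be symmetric about $G$, and so leave $\mathcal H$ at opposite points $\pm P$. The inradius of $\mathcal H$ is $r_0=\pi/\sqrt3$. At distance $r\le r_0$ from $G$, Lemma 1 gives

$$n^2\ge E-V(r,0)=E-\tfrac92+\tfrac12(1+2\cos r)^2 .$$

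The mean of $1+2\cos r$ over $[0,r_0]$ is $1+2r_0^{-1}\sin r_0>2.07$. By Jensen's inequality, the segment from $-P$ to $P$ is longer than $2r_0\sqrt{E-2.36}$.

Half of $\partial\mathcal H$ also joins $\pm P$. It has Euclidean length $2\pi$, and the mean of $V$ on it is $3+9\sqrt3/(4\pi)>4.24$. By the Cauchy–Schwarz inequality, its JM length is less than $2\pi\sqrt{E-4.24}$. This is the smaller of the two bounds when $E<5.18$. ∎

Glasmachers and Knieper [20] proved that if a metric on the 2-torus has zero topological entropy, then the covering plane is foliated by minimal geodesics. Positivity of entropy is unaffected by a smooth change of time. Hence **$Z$ does not meet $(9/2,5.17]$.**

For $E\ge5.17$, let $\gamma$ and $\gamma'$ be the zigzags in $-\pi<u<0$ and $0<u<\pi$, with $y$ increasing. Let $W$ be the unstable branch of $\gamma$ facing $\gamma'$.

**Proposition 9.** *For each $E\ge5.17$, $W$ is split or is a connection to $\gamma'$.*

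*Proof.* By Proposition 5, $\gamma$ and $\gamma'$ are neighbouring shortest closed geodesics. By the theorem of Morse and Hedlund [14], such neighbours are joined by a minimal geodesic $c$, asymptotic to $\gamma$ in the past and to $\gamma'$ in the future.

At all but isolated points of $c$, both $W$ and the stable manifold of $\gamma'$ project regularly onto the plane. Near such a point they are graphs of analytic forms $dS^-$ and $dS^+$. Join the orbit of $W$ arriving at a point $q$ to the stable orbit leaving $q$. Up to normalization and an additive constant, $S^-(q)-S^+(q)$ is the excess length of this broken geodesic over $c$. By minimality, it has a local minimum on $c$. On a transversal, its derivative therefore changes sign or vanishes identically. In the first case $W$ is split. In the second it is a connection, by Lemma 2. ∎

### 5.2 Splitting at all high energies

**Proposition 10.** *For all sufficiently large $E$, $W$ is not a connection.*

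Suppose it is one along a sequence $E\to\infty$, and put $\nu^2=3(E-4)/2$. We use real $y$ as the independent variable, and allow $u$ and $\dot u$ to be complex.

**Local manifolds:** Let $t=y/(\sqrt2\nu)$ and $P=\dot u+\sin u\sin y/(\sqrt2\nu)$. On bounded complex sets, (1) becomes a holomorphic, $t$-periodic, $O(1/\nu)$ perturbation of

$$du/dt=P,\qquad dP/dt=-\sin2u.$$

The zigzags tend to the saddles $u=\mp\pi/2$, since their periods tend to zero. By the stable manifold theorem, the local unstable manifold of $\gamma$ and the local stable manifold of $\gamma'$ are holomorphic graphs $\dot u=\sqrt2\cos u+O(1/\nu)$ over fixed complex discs about $\mp\pi/2$.

Put $\sin u=\tanh x$, $\cos u=\operatorname{sech}x$ and $Q=\dot u^2/2-\cos^2u$. By (2) and conservation of energy,

$$\frac{dx}{dy}=\sqrt{\frac{1+Q\cosh^2x}{\nu^2+3\operatorname{sech}x\cos y-3Q}},\qquad \frac{dQ}{dy}=\cos y\;\frac{d(\operatorname{sech}x)}{dy}. \tag{10}$$

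Fix a large $X$, so that the local manifolds are defined, with $Q=O(1/\nu)$, near $\operatorname{Re}x=\mp X$. The real orbits of $W$ reach $u=0$ with every phase $y$, so one of them passes through $G$. By symmetry, it lies on the local stable manifold at $x=X$. Since $W$ is a connection, so do the neighbouring real orbits. Let $y_1$ be the phase at which this orbit has $x=-X$.

**Continuation towards the pole:** Write $z=x-i\pi/2$. For $0\le c\le2$, take the solution on the local unstable manifold with $x(y_1)=-X+ic$. Call $c$ *good* if this solution reaches $\operatorname{Re}x=X$ on the local stable manifold, and on the way

$$|Q\cosh^2x|\le\tfrac1{100},\qquad -1\le\operatorname{Im}x\le3,\qquad |z|\ge1/\nu. \tag{11}$$

The value $c=0$ is good. For a good solution and large $\nu$, (10) gives $|\nu\,dx/dy-1|<1/10$. Its path is thus a graph over $\operatorname{Re}x$ with slope at most $1/9$.

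Fix a small $\delta$. Where $|\operatorname{Re}x|\ge\delta$, the quantity

$$Q-\nu^{-1}\sin y\;(\operatorname{sech})'(x)\,\sqrt{1+Q\cosh^2x}$$

has $y$-derivative $O(\nu^{-2})$, over a range of length $O(\nu)$. Integrating from the nearer end of the path gives $Q=O(1/\nu)$. So $\operatorname{Im}x$ changes by $O(1/\nu)$ on these two portions.

Where $|\operatorname{Re}x|\le\delta$, we integrate $|dQ|\le{\rm const}\,|dz|/|z|^2$ from the nearer side of this strip. The slope bound gives

$$|Q|\le C_0\min\big(|z|^{-1},\,\delta|z|^{-2}\big)+O(1/\nu), \tag{12}$$

with $C_0$ independent of $\delta$ and $\nu$. Along the whole path, $|Q\cosh^2x|$ and $|\operatorname{Im}x-c|$ are therefore at most ${\rm const}\cdot\delta+O(1/\nu)$. For small $\delta$ and then large $\nu$, the first two conditions in (11) hold strictly.

Ending on the stable manifold is a holomorphic condition on the initial value of $x$. It holds for real values near $-X$, so it persists under continuation. Thus $c$ remains good as it increases, until $\min|z|=1/\nu$. This must happen before $c=2$, since otherwise the path would move continuously from below the pole to above it.

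**Passage by the pole:** For this value of $c$, let the minimum be attained at $y_*$. Along a subsequence, $y_*\to\phi$ mod $2\pi$. By (10) and (12), $\nu z(y_*+t)$ converges in $C^1_{\rm loc}$ to a line traversed with velocity one, which is closest to the origin at $t=0$. So the limit is $t\pm i$.

Now integrate the second equation of (10) over $|t|\le N$ and divide by $\nu$. Since $\operatorname{sech}x=-i/\sinh z$, (12) gives in the limit

$$\left|\int_{-N}^{N}\frac{\cos(\phi+t)}{(t\pm i)^2}\,dt\right|\le\frac{2C_0}{N}.$$

By the residue theorem, the integral tends to $-(\pi/e)\,e^{\mp i\phi}\ne0$ as $N\to\infty$. This contradiction proves Proposition 10. ∎

Propositions 9 and 10 and Lemma 3 show that $Z\cap[5.17,\infty)$ is finite. Together with §4 and §5.1, this proves the Theorem.

The Theorem does not decide whether $Z$ is empty, and the proof does not cover the single energy $E=9/2$. Nor does it estimate the area occupied by chaotic orbits. It does show that the transition near $E=4$ reported in [1] is a growth of chaos that is already present at arbitrarily low energies.
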